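\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Tb{\overline{\mathbb{T}}}
\def\F{\mathcal{F}}
\def\r{\rightarrow}

\title{Torsion in the Oriented Cobordism of Cyclic Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wall proved that all torsion in the oriented cobordism ring has order $2$, and
Rosenzweig proved the same for orientation preserving involutions. We determine what
happens for an arbitrary finite cyclic group $G$: if $2^k$, $k\geq 1$, is the exact power
of $2$ dividing $|G|$, then the $2$-primary torsion in the cobordism ring of oriented
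$G$-manifolds has exponent exactly $2^k$. We also show that, at the prime $2$, this ring is
detected by Borel-equivariant characteristic classes of fixed point sets.
\end{abstract}

\section{Introduction}

In 1960, Wall \cite{wall} completed the calculation of the oriented cobordism ring
$\Omega_*$ by proving two things: all its torsion has order $2$, and its elements are
determined by Pontrjagin and Stiefel--Whitney numbers. Soon afterwards, Conner and Floyd
\cite{cf,cf2} began the study of the ring $\Omega^G_*$ of closed oriented manifolds with an
orientation preserving action of a finite group $G$. It is a basic question how much of
Wall's theorem remains true there. For $G=\Z/2$, Rosenzweig \cite{ros} showed that all torsion
still has order $2$ (see also Conner \cite{conner}). Elementary abelian $2$-groups are the
subject of Rowlett's paper \cite{row} and its erratum. For $G=\Z/2^k$, Wheeler \cite{wh}
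proved that $\Omega^G_*[1/2]$ is a free $\Omega_*[1/2]$-module on even-dimensional
generators. This left the prime $2$, where, as far as we know, the order of the torsion
has not been determined.

\vspace{3mm}
One might expect the answer to be $2$ again. Free actions of $\Z/2^k$ on spheres have
order divisible by $2^k$ in free cobordism, but they bound discs. In the stably complex
setting, all torsion disappears in this way when $G$ is abelian (see the survey \cite{ur}).
The torsion found recently in the equivariant cobordism of surfaces \cite{assu} comes from
Bogomolov multipliers, which vanish for abelian groups.

\vspace{3mm}
In the present paper, we settle the question for all finite cyclic groups. Wall's first
statement fails as soon as $4$ divides $|G|$: the $2$-primary torsion of $\Omega^G_*$ has
exponent exactly $2^{\max(k,1)}$, where $2^k$ is the largest power of $2$ dividing $|G|$
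(Theorem \ref{texp}). In particular, the torsion in the oriented cobordism of abelian group
actions is unbounded. Wall's second statement, on the other hand, does have an analogue.
At the prime $2$, an oriented $G$-manifold is determined up to cobordism by the
Borel-equivariant classes of the fixed point sets of the subgroups of $G$, taken with their
normal bundles (Theorem \ref{tdet}). The upper bound for the torsion is deduced from this.

\vspace{3mm}
Both results come from one phenomenon. Let $H$ be a subgroup of even order and even index.
The sign representation of $H$ does not extend to a one-dimensional real representation of
$G$. As a result, $G/H$ acts non-trivially on the real Grassmannian which classifies the
corresponding part of the normal bundle of $M^H$. At the prime $2$, the singular set of this
action consists of {\em complex} subspaces. Hence the Tate construction of Greenlees and May
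\cite{gm} sees only complex bundles, and this gives Theorem \ref{tdet}. The homotopy orbits see
more. They contain classes of large order, which we detect using weighted projective spaces.

\vspace{3mm}
The use of Borel cobordism together with fixed point data goes back to tom Dieck \cite{td}.
The closest precedent we know for Theorem \ref{tdet} is the description of homotopical
equivariant complex cobordism by Kriz \cite{kriz} and Abram and Kriz \cite{ak}. The spaces
of Section \ref{stw} are the classifying spaces of orthogonal similitude groups, whose mod $2$
cohomology was computed by Holla and Nitsure \cite{hn}; what we need is some of their twisted
integral homology. Actions of $\Z/4$ without stationary points were studied by Hara
\cite{hara}, and we claim no priority for the existence of elements of order $4$ in that
setting. We do not count the cyclic summands of $\Omega^G_*$, and we prove no upper bound for
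non-cyclic groups.

\vspace{3mm}
The paper is organized as follows. In Section \ref{scob}, we set up the notation, state the
theorems, and prove everything except the existence of elements of large order. These are
constructed in Section \ref{stw}. The Appendix contains a standard Bockstein calculation used
in both sections.

\vspace{3mm}

\section{The oriented cobordism of a cyclic group and its torsion}
\label{scob}

\noindent
{\bf Notation:}
Let $G$ be a finite cyclic group, and let $2^k$ be the largest power of $2$ dividing $|G|$.
{\em From now on, all spectra and all homology and cobordism groups are localized at $2$.}
Manifolds are smooth and compact. On an oriented $G$-manifold, $G$ is required to preserve
the orientation, but not to act effectively. A family is a set of subgroups closed under
taking subgroups, and $\mathcal{A}$ is the family of all subgroups. For families
$\F'\subseteq\F$, let $\Omega^G_*(\F,\F')$ be the cobordism group of oriented $G$-manifolds
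with isotropy groups in $\F$, and with isotropy groups in $\F'$ on the boundary. We put
$\Omega^G_*(\F)=\Omega^G_*(\F,\emptyset)$, so that $\Omega^G_*=\Omega^G_*(\mathcal{A})$.
Recall from \cite{cf2} the exact sequence of $\Omega^G_*$-modules
\begin{equation}\label{ecf}
\dots\r\Omega^G_d(\F')\r\Omega^G_d(\F)\r\Omega^G_d(\F,\F')
\xrightarrow{\ \partial\ }\Omega^G_{d-1}(\F')\r\dots
\end{equation}
We shall also use the following two results.
\begin{itemize}
\item[(W)] (Wall \cite{wall}.) The spectrum $MSO$ is a wedge of suspensions of $H\Z$ and
$H\Z/2$, finitely many in each dimension. The Thom map $MSO\r H\Z$ is the projection to the
bottom summand.
\item[(R)] (Rosenzweig \cite{ros}, Section III.) Every torsion element of the group
$\Omega_*(B\Z/2)$ of free orientation preserving involutions maps to $0$ in
$\Omega^{\Z/2}_*$.
\end{itemize}

\vspace{3mm}
Fix a subgroup $H\subseteq G$, and put $W=G/H$. Let $U$ be the sum of countably many copies of
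each irreducible real representation of $G$ on which $H$ acts non-trivially. Let $V$ be a real
representation of $H$ with $V^H=0$ and with trivial determinant; we call $(H,V)$ a
{\em normal type}. Denote by $X_V$ the space of $H$-invariant subspaces of $U$ isomorphic to
$V$. It is the union of the compact $W$-manifolds $X_V(U_0)$ of such subspaces lying in $U_0$,
where $U_0$ runs over the finite-dimensional $G$-subrepresentations of $U$. Non-equivariantly,
\begin{equation}\label{exv}
X_V\simeq BO(2a)\times\prod_i BU(b_i),
\end{equation}
where $2a$ is the multiplicity of the sign representation in $V$. (If $|H|$ is odd, then
$a=0$.) The group $H$ acts trivially on the determinant $\delta$ of the tautological bundle,
so $\delta$ is a $W$-equivariant real line bundle on $X_V$.

For a spectrum $E$ with trivial action and a $W$-space $K$ over $X_V$, put
$$E[K]=\Sigma^{-1}E\wedge K^\delta,$$
where $K^\delta$ is the Thom space. Consider the norm cofibration \cite{gm}
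$$E[K]_{hW}\xrightarrow{\ N\ }E[K]^{hW}\r E[K]^{tW}$$
for $K=X_V(U_0)$. Taking homotopy groups, and then the colimit over $U_0$, we get an exact
sequence which we write as
\begin{equation}\label{enorm}
\dots\r T_{c+1}(X_V;E)\r A_c(X_V;E)\xrightarrow{\ N\ }B_c(X_V;E)\r T_c(X_V;E)\r\dots
\end{equation}
The same notation applies with $X_V$ replaced by the fixed point set of a subgroup. Homotopy
orbits commute with colimits, so
$$A_*(X_V;H\Z)=H_*((X_V)_{hW};\Z^\delta).$$
Similarly, $A_c(X_V;MSO)$ is the cobordism group of closed {\em free} $W$-manifolds $F$ of
dimension $c$, with a $W$-map $f:F\r X_V$ and an invariant orientation of $TF\oplus f^*\delta$.
If $\F'\subset\F$ are families which differ only by $H$, then passing to the $H$-fixed set and
its normal bundle gives the usual isomorphism \cite{cf2}
\begin{equation}\label{eadj}
\Omega^G_d(\F,\F')\cong\bigoplus_V A_{d-\dim V}(X_V;MSO).
\end{equation}
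Its inverse takes the disc bundle.

\vspace{3mm}
Now let $M$ be any closed oriented $G$-manifold of dimension $d$, and put $c=d-\dim V$. Let
$F$ be the union of those components of $M^H$ whose normal representation is $V$. The normal
bundle of $F$ is classified by a $W$-map $f:F\r K=X_V(U_0)$, which is unique up to equivariant
homotopy after enlarging $U_0$. The orientation of $M$ gives an invariant orientation of
$TF\oplus f^*\delta$, and hence a Thom class over $F_{hW}$. Composing with the
Pontrjagin--Thom map, we get a map of spectra with $W$-action
$$S^0\r F^{-TF}\r\Sigma^{-c}MSO[K].$$
Since the fixed set of a cobordism is a cobordism, this defines a homomorphism
$$\phi_V:\Omega^G_d\r B_{d-\dim V}(X_V;MSO).$$
When $W$ acts freely on $F$, the Pontrjagin--Thom map factors through the norm, and
\begin{equation}\label{ephi}
\phi_V[M]=N[F].
\end{equation}
We therefore need to know the kernel of $N$.

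\begin{lemma}\label{lsing}
Suppose that $|W|$ is even, and let $H'/H$ be the subgroup of $W$ of order $2$. Then
$X_V^{H'}$ is a finite disjoint union of products of complex Grassmannians, on which $W$ acts
through complex linear maps, and over which $\delta$ is equivariantly trivial. It contains a
subspace $P$, fixed pointwise by $W$, which is a disjoint union of products of spaces $BU(b)$,
and whose inclusion is a non-equivariant equivalence.
\end{lemma}

\Proof
Since $H'$ is cyclic, $H$ is its subgroup of squares, so every real-valued character of $H'$ is
trivial on $H$. Therefore no such character occurs in $U$. Choose one character $\chi$ from each
conjugate pair of characters of $H'$ which are non-trivial on $H$. Then $U=\bigoplus U_\chi$,
where $U_\chi$ is a complex vector space on which $H'$ acts by $\chi$. The complex structure
comes from the action of $\R[H']$. Hence $G$ acts complex linearly, and the $H'$-invariant real
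subspaces of $U$ are precisely the sums of complex subspaces of the $U_\chi$. The complex
orientation trivializes $\delta$.

Extend each $\chi$ to a character $\tilde\chi$ of $G$, and let $P$ consist of those points of
$X_V^{H'}$ which lie in the sum of the $\tilde\chi$-eigenspaces of the $U_\chi$. These
eigenspaces are infinite-dimensional, and $G$ acts on each of them by scalars.
\qed

\begin{lemma}\label{lker}
If $|W|$ is odd, then $N$ is an isomorphism. Suppose that $|W|$ is even.
\begin{enumerate}
\item Every element of the kernel of $N$ in $A_*(X_V;MSO)$ is the image of a torsion element of
$\Omega_*(BW\times P)$.
\item The map $N$ is injective on $A_c(X_V;H\Z)$ for $c$ even.
\end{enumerate}
\end{lemma}

\Proof
The Tate construction of a $2$-local spectrum with respect to a group of odd order is $0$. This
proves the first statement. Let $|W|$ be even. Every subgroup of $W$ of even order contains
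$H'/H$. Therefore $K=X_V(U_0)$ is obtained from $K^{H'}$ by attaching finitely many equivariant
cells with isotropy groups of odd order, and so
\begin{equation}\label{etate}
T_*(X_V^{H'};E)\cong T_*(X_V;E).
\end{equation}
By \eqref{enorm} and \eqref{etate}, an element of the kernel of $N$ is the image of an element of
the kernel of $N$ in $A_*(X_V^{H'};E)$. The latter element is torsion, because $N$ followed by
forgetting the action is the transfer, which is rationally injective. By Lemma \ref{lsing},
$$A_*(X_V^{H'};MSO)\cong\Omega_*(BW\times P).$$
This proves (1).

Again by Lemma \ref{lsing}, the homology of $K^{H'}$ is free and concentrated in even dimensions,
and $W$ acts on it trivially. The Tate cohomology of a cyclic group with coefficients in $\Z$
vanishes in odd dimensions. Thus $T_*(X_V^{H'};H\Z)$ vanishes in odd dimensions, and (2) follows
from \eqref{enorm} and \eqref{etate}.
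\qed

\begin{lemma}\label{lfree}
Let $W$ be a cyclic group of even order. Every torsion element of $\Omega_*(BW)$ is represented
(up to an odd factor) by a free $W$-manifold which bounds an oriented $W$-manifold whose
isotropy groups are $2$-groups.
\end{lemma}

\Proof
Induction from the Sylow $2$-subgroup is an isomorphism on $\Omega_*(B?)$, so we may assume that
$W$ is a $2$-group. Let $C\subseteq W$ have order $2$. Consider the filtration of $\Omega_*(BW)$
by skeleta. By (W), the Atiyah--Hirzebruch spectral sequences for $BW$ and $BC$ collapse, so the
associated graded groups are $H_s(W;\Omega_t)$.

If $s$ is odd, then every element of $H_s(W;\Omega_t)$ is represented by a product $S^s\times B$,
where $W$ acts freely and linearly on $S^s$, and trivially on $B$. This class is torsion, and it
bounds $D^{s+1}\times B$.

If $s>0$ is even, then the map $H_s(C;\Omega_t)\r H_s(W;\Omega_t)$ is the inclusion of the
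elements of $\Omega_t$ killed by $2$ into those killed by $|W|$. By (W), it is onto. So every
element of $H_s(W;\Omega_t)$ is represented by a class induced from the torsion group
$\widetilde\Omega_*(BC)$. Such a class bounds by (R).

Subtracting classes of these two kinds, we reduce a given torsion element to a torsion element of
filtration $0$. That element is induced from a torsion element of
$\Omega_*\subset\Omega_*(BC)$, so it also bounds by (R).
\qed

\begin{theorem}\label{tdet}
Let $G$ be a finite cyclic group. An element $z$ of the ($2$-localized) group $\Omega^G_d$ is $0$
if and only if $\phi_V(z)=0$ for all normal types $(H,V)$.
\end{theorem}

\Proof
Order the subgroups of $G$ first by the odd part of their order, and then by the $2$-part. Every
initial segment is a family. Let $\F$ be the initial segment ending with $H$, and let
$\F'=\F\setminus\{H\}$. Suppose that all $\phi_V(z)$ vanish, and that $z$ is the image of an
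element $z'\in\Omega^G_d(\F)$. By downward induction, it suffices to show that $z$ comes from
$\Omega^G_d(\F')$.

Let $\zeta$ be the image of $z'$ in $\Omega^G_d(\F,\F')$. By \eqref{ecf}, we must show that
$\zeta$ maps to $0$ in $\Omega^G_d(\mathcal{A},\F')$. By \eqref{ephi}, the components of $\zeta$
in \eqref{eadj} lie in the kernel of $N$. If $|W|$ is odd, they are $0$ by Lemma \ref{lker}.

Let $|W|$ be even. The $\Omega_*$-module $\Omega_*(P)$ is free, and
$$\Omega_*(BW\times P)=\Omega_*(BW)\otimes_{\Omega_*}\Omega_*(P).$$
A basis element of $\Omega_*(P)$ is represented by a closed oriented manifold $B$ with trivial
action, carrying a complex $G$-bundle $\nu$ with $\nu^H=0$. By Lemma \ref{lker}(1), $\zeta$ is a
linear combination of classes
$$[F\times D(\nu)],$$
where $[F]\in\Omega_*(BW)$ is torsion. By Lemma \ref{lfree}, we may assume that $F=\partial F'$,
where the isotropy groups of $W$ on $F'$ are $2$-groups. Then
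$$\partial(F'\times D(\nu))=(F\times D(\nu))\cup\pm(F'\times S(\nu)).$$
Let $J\subseteq G$ be an isotropy group of $F'\times S(\nu)$. It is contained in an extension of
$H$ by a $2$-group, so the odd part of $|J|$ divides the odd part of $|H|$. Moreover, $J$ does not
contain $H$. Hence either the odd part of $|J|$ is smaller than that of $|H|$, or the odd parts
are equal and the $2$-part of $|J|$ is smaller. In both cases $J\in\F'$. Thus $F'\times D(\nu)$ is
a null-cobordism of $F\times D(\nu)$ in $\Omega^G_*(\mathcal{A},\F')$.
\qed

\vspace{3mm}
\noindent
{\bf Comment:}
By (W), the class $\phi_V(z)$ breaks up into classes defined using ordinary homology with
coefficients in $\Z$ and $\Z/2$. It is in this sense that Theorem \ref{tdet} extends Wall's
theorem on characteristic numbers.

\vspace{3mm}
\begin{theorem}\label{texp}
Let $G$ be a finite cyclic group, and let $2^k$ be the largest power of $2$ dividing $|G|$. The
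$2$-primary torsion subgroup of $\Omega^G_*$ has exponent exactly $2^{\max(k,1)}$. If $k\geq 2$,
there are elements of order $2^k$ in every even dimension $d\geq 12k+2$.
\end{theorem}

\Proof
(using Proposition \ref{plow}, which is proved in the next section).
Let $z\in\Omega^G_d$ be torsion, and let $(H,V)$ be a normal type. Represent $\phi_V(z)$ by an
element $b\in\pi_c(MSO[K]^{hW})$, where $K=X_V(U_0)$. Let $\rho(b)\in\pi_c(MSO[K])$ be the
underlying non-equivariant class. Its image in $\pi_c(MSO[X_V])$ is torsion.

The wedge in (W) is also a product. Hence $\pi_c(MSO[K]^{hW})$ is a product of hypercohomology
groups of $W$ with coefficients in the chain complexes $C_*(K;\Z^\delta)$ and $C_*(K;\Z/2)$. In
each factor, restriction to the trivial group followed by corestriction is multiplication by
$|W|$. So in each factor, the kernel of $\rho$ is killed by $|W|$.

Suppose that $|H|$ is even. By \eqref{exv}, (W) and Lemma \ref{lbock} of the Appendix, the torsion
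of $\pi_*(MSO[X_V])$ is killed by $2$. After enlarging $U_0$, we therefore have $\rho(2b)=0$, and
hence $2|W|b=0$. The $2$-part of $|W|$ is at most $2^{k-1}$, so $2^kb=0$.

Suppose that $|H|$ is odd. Then $H_*(X_V;\Z^\delta)$ is torsion free. Only finitely many
components of $\rho(b)$ are non-zero, so after enlarging $U_0$, all its integral components
vanish. The integral components of $b$ are then killed by $2^k$, and the mod $2$ components are
killed by $2$.

In both cases $\phi_V(2^{\max(k,1)}z)=0$. By Theorem \ref{tdet}, $2^{\max(k,1)}z=0$.

For the lower bound, note that for any surjection of finite groups $\Gamma\r\overline\Gamma$, the
inflation map
\begin{equation}\label{einf}
\Omega^{\overline\Gamma}_*\r\Omega^\Gamma_*
\end{equation}
is split injective. A splitting is given by keeping those components of a manifold which are fixed
pointwise by the kernel. For $k\leq 1$, apply this to the trivial quotient of $G$ and to
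$\Omega_5=\Z/2$. For $k\geq 2$, apply it to the quotient $\Z/2^k$ and use Proposition \ref{plow}.
\qed

The injectivity of \eqref{einf} also gives

\begin{corollary}
If a finite group $\Gamma$ has a cyclic quotient of order $2^k\geq 4$, then $\Omega^\Gamma_d$
contains an element of order $2^k$ for every even $d\geq 12k+2$. In particular, Wall's theorem on
torsion fails for every finite abelian group with an element of order $4$.
\end{corollary}
\qed

\vspace{3mm}

\section{The homology of twisted real bundles}
\label{stw}

Let $\T$ be the circle group, $L$ its standard complex representation, $H=\{\pm1\}$, and
$\Tb=\T/H$. In this section, $G\subset\T$ has order $2^k$ with $k\geq 2$, so that
$W=G/H\subset\Tb$ has order $m=2^{k-1}$. We may take for $U$ the $\T$-representation
$\bigoplus_{i\text{ odd}}(L^i)^\infty$. If $V$ is the sum of $2a$ copies of the sign
representation of $H$, then $X_V$ is the Grassmannian $X_a$ of all real $2a$-planes in $U$. The
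action of $W$ on $X_a$ extends to $\Tb$. Put
$$Y_a=(X_a)_{h\Tb}.$$
The space $Y_a$ classifies pairs $(F,\nu)$, where $F$ is a free $\Tb$-space, and $\nu$ is a real
$\T$-bundle of rank $2a$ over $F$ on which $-1\in\T$ acts by $-1$. Write $\lambda\in H^2(Y_a;\Z)$
for the first Chern class of the line bundle associated with $L^2$. The projection
$$p:(X_a)_{hW}\r Y_a$$
is a circle bundle with Euler class $m\lambda$. Adding a copy of $L$ defines a $\Tb$-map
$\sigma:X_a\r X_{a+1}$, which preserves $\delta$ since $L$ is oriented.

\vspace{3mm}
For $j\geq 0$, take $F=S((j+1)L^2)$ and $\nu=F\times aL$. Then $F/\Tb=\C P^j$, and $\nu$ is
oriented, so we get a class
$$z_j\in H_{2j}(Y_a;\Z^\delta).$$
We omit $a$ from the notation, since $\sigma_*z_j=z_j$. Clearly,
\begin{equation}\label{ecap}
\lambda\cap z_j=\pm z_{j-1}.
\end{equation}

\begin{lemma}\label{lup}
If $j<a$, then $2^{j+1}z_j=0$.
\end{lemma}

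\Proof
Let $\gamma_1,\dots,\gamma_a$ be the tautological line bundles on $(\C P^\infty)^a$, with trivial
action. The oriented bundle $\bigoplus_iL\otimes\gamma_i$ over $E\Tb\times(\C P^\infty)^a$ defines
a homomorphism
$$g_*:H_*(B\Tb\times(\C P^\infty)^a;\Z)\r H_*(Y_a;\Z^\delta).$$
Let $\Lambda$ be the line bundle on $\C P^j=S((j+1)L^2)/\Tb$ associated with $L^2$. For
$\epsilon\in\{0,1\}^a$, let
$$s_\epsilon\in H_{2j}(B\Tb\times(\C P^\infty)^a;\Z)$$
be the image of $[\C P^j]$ under the map classifying
$(\Lambda,\Lambda^{-\epsilon_1},\dots,\Lambda^{-\epsilon_a})$. Then $g_*s_\epsilon$ is represented
by $S((j+1)L^2)$ with the bundle $\bigoplus_iL^{1-2\epsilon_i}$. Complex conjugation is an
orientation reversing isomorphism of real representations $L^{-1}\cong L$. Writing
$|\epsilon|=\sum\epsilon_i$, we conclude that
$$g_*s_\epsilon=(-1)^{|\epsilon|}z_j.$$

On the other hand, the value on $s_\epsilon$ of any cohomology class of dimension $2j$ is a
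polynomial in $\epsilon$ of degree at most $j$. The $(j+1)$-fold difference of such a polynomial
vanishes. Summing over $\epsilon\in\{0,1\}^{j+1}\times\{0\}^{a-j-1}$, we get
$$\sum_\epsilon(-1)^{|\epsilon|}s_\epsilon=0.$$
Now apply $g_*$.
\qed

\begin{lemma}\label{ldown}
If $a\geq 1$ and $rz_j=0$ for an integer $r$, then $2^{j+1}$ divides $r$.
\end{lemma}

\Proof
Put $n=j+a$. Let $\nu$ be the universal bundle over $E\Tb\times X_a$. The group $\T$ acts freely
on $S(\nu)$, so there is a $\T$-map $S(\nu)\r E\T$. Let $\widetilde Z$ be the union of $D(\nu)$
with the mapping cylinder of this map. Put $Z=\widetilde Z/\T$, and let $Z_0\simeq B\T$ be the
image of the mapping cylinder in $Z$. All isotropy groups of $\widetilde Z$ act trivially on
$L^2$, so $\lambda$ is defined in $H^2(Z;\Z)$. It restricts to twice a generator of
$H^2(Z_0;\Z)$.

By excision, $H_*(Z,Z_0)$ is the homology of the pair $(D(\nu)/\T,S(\nu)/\T)$. This pair is a
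bundle over $Y_a$ with fiber $(D^{2a}/\pm1,\R P^{2a-1})$. The top non-zero homology group of the
fiber is $\Z^\delta$, in dimension $2a$. Hence the Serre spectral sequence has an edge
homomorphism
$$\tau:H_{2j}(Y_a;\Z^\delta)\r H_{2n}(Z,Z_0).$$

Consider the weighted projective space $Q=S((j+1)L^2\oplus aL)/\T$, and decompose the sphere as
$$\bigl(S((j+1)L^2)\times D(aL)\bigr)\cup\bigl(D((j+1)L^2)\times S(aL)\bigr).$$
The classifying map of the bundle defining $z_j$ sends the first piece to $D(\nu)$. Since $\T$
acts freely on the second piece, this map extends equivariantly over it, with values in the
mapping cylinder. We obtain a map $q:Q\r Z$. By naturality of the edge homomorphism, the image of
$q_*[Q]$ in $H_{2n}(Z,Z_0)$ is $\pm\tau(z_j)$.

Squaring the first $j+1$ coordinates defines a map $\C P^n\r Q$ of degree $2^{j+1}$, under which
$\lambda$ pulls back to twice a generator. Therefore
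$$\langle\lambda^n,q_*[Q]\rangle=\pm2^{n-j-1}.$$
If $rz_j=0$, then $r\,q_*[Q]$ comes from $H_{2n}(Z_0)$, where all values of $\lambda^n$ are
divisible by $2^n$. Hence $2^{j+1}$ divides $r$.
\qed

\vspace{3mm}
Thus $z_j$ has order exactly $2^{j+1}$ for $j<a$. We now return to the finite group $G$. Let
$\F_0=\{1\}$ and $\F_1=\{1,H\}$, so that $\Omega^G_*(\F_0)=\Omega_*(BG)$.

\begin{lemma}\label{lxi}
For $a\geq k$, there is a torsion element
$$\xi\in A_{2k-2}(X_a;MSO)\subset\Omega^G_{2a+2k-2}(\F_1,\F_0)$$
such that for every $e\geq 0$, the image of $\sigma^e_*\xi$ in $A_{2k-2}(X_{a+e};H\Z)$ has order at
least $2^k$.
\end{lemma}

\Proof
By \eqref{ecap} and Lemma \ref{lup},
$$m\lambda\cap z_{k-1}=\pm2^{k-1}z_{k-2}=0.$$
By the Gysin sequence of $p$, we have $z_{k-1}=p_*x$ for some $x\in A_{2k-2}(X_a;H\Z)$. By (W),
$x$ lifts to an element $\xi\in A_{2k-2}(X_a;MSO)$. By Lemma \ref{lbock}, the rational homology of
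$X_a$, twisted by $\delta$, vanishes below dimension $2a$. The same is then true for
$(X_a)_{hW}$. Since $2k-2<2a$, the element $\xi$ is torsion. Finally,
$$p_*\sigma^e_*x=z_{k-1}\in H_{2k-2}(Y_{a+e};\Z^\delta),$$
and this class has order $2^k$ by Lemmas \ref{lup} and \ref{ldown}.
\qed

The element $\xi$ is represented by a manifold with boundary. To close it up without lowering its
order, we multiply by powers of
$$\theta=[\mathbb{P}(\C\oplus2L)]-[\C P^2]\in\Omega^G_4,$$
where $G$ acts trivially on $\C P^2$.

\begin{lemma}\label{ltheta}
If $c<2e$, then $\theta^e\cdot\Omega_c(BG)=0$. Moreover, $\theta\cdot\Omega_*(BG)$ is a torsion
group.
\end{lemma}

\Proof
The actions defining $\theta$ extend to $\T$. Their Borel constructions are bundles of closed
oriented manifolds over $B\T$, so they define an element
$$\widehat\theta\in MSO^*(B\T)=MSO^*[[y]],$$
where $y$ is the Euler class of $L$. The constant term of $\widehat\theta$ is the underlying
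cobordism class of $\theta$, which is $0$. So $\widehat\theta$ is divisible by $y$.

For a closed free oriented $G$-manifold $F$, the class $\theta^e[F]$ is the image in
$\Omega_*(BG)$ of the Poincar\'e dual of $\widehat\theta^{\,e}|_{F/G}$. If $\dim F<2e$, then $y^e$
vanishes on $F/G$. This proves the first statement. Rationally, $\Omega_*(BG)$ is spanned by the
manifolds $F=G\times B$, for which $y$ vanishes on $F/G$. This proves the second.
\qed

\begin{proposition}\label{plow}
Let $G=\Z/2^k$ with $k\geq 2$. For every even $d\geq 12k+2$, there is a torsion element of
$\Omega^G_d$ of order at least $2^k$, represented by an action all of whose isotropy groups have
order at most $2$.
\end{proposition}

\Proof
Let $\xi$ be as in Lemma \ref{lxi}, and put $e=a+k-1$, so that $\xi$ has dimension $2e$. By Lemma
\ref{ltheta},
$$\partial(\theta^e\xi)=\theta^e\partial\xi=0.$$
By \eqref{ecf}, $\theta^e\xi$ is the image of an element $\eta\in\Omega^G_{6e}(\F_1)$. Since $\xi$
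is torsion, a non-zero multiple of $\eta$ comes from $\Omega_*(BG)$. By Lemma \ref{ltheta} again,
$\theta^i\eta$ is torsion for every $i\geq 1$.

We must show that the image of $\theta^i\eta$ in the unrestricted group $\Omega^G_*$ has order at
least $2^k$. Put $t=e+i$. The image of $\theta^i\eta$ in $\Omega^G_*(\F_1,\F_0)$ is $\theta^t\xi$.
The $H$-fixed set of $\mathbb{P}(\C\oplus2L)$ consists of a projective line, and of a point with
normal representation $2L$. So when we expand $\theta^t$, there is exactly one $H$-fixed component
of codimension $4t$. It is a point with normal representation $2tL$, and it occurs with
coefficient $1$. Hence the component of $\theta^t\xi$ in $A_*(X_{a+2t};MSO)$ is
$\sigma_*^{2t}\xi$. By \eqref{ephi}, for the corresponding normal type $(H,V)$,
$$\phi_V(\theta^i\eta)=N(\sigma_*^{2t}\xi).$$
Now apply the Thom map $MSO\r H\Z$. The image of $\sigma_*^{2t}\xi$ has order at least $2^k$ by
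Lemma \ref{lxi}. It lies in the even dimension $2k-2$, where $N$ is injective by Lemma
\ref{lker}(2). Since $\phi_V$ is defined on all of $\Omega^G_*$, the class of $\theta^i\eta$ there
has order at least $2^k$.

The dimension of $\theta^i\eta$ is $6(a+k-1)+4i$. For $a=k$ this is $12k-6+4i$, and for $a=k+1$ it
is $12k+4i$. With $i\geq 1$, these numbers include all even $d\geq 12k+2$.
\qed

This completes the proof of Theorem \ref{texp}.

\vspace{3mm}
\noindent
{\bf Example:} Let $G=\Z/4$ and $a=2$. The class $z_0$ has order $2$, and $z_1$ has order $4$. The
element $\xi$ is a $6$-manifold with free boundary, whose $\Z/2$-fixed set is a surface. Here
$e=3$, so $\eta$ has dimension $18$. The group $\Omega_{18}(BG)$ is finite, so $\eta$ is already
torsion, and the last part of the above proof applies with $i=0$. Thus $\Omega^{\Z/4}_{18}$
contains an element of order $4$. By Theorem \ref{texp}, $\Omega^{\Z/4}_*$ contains no element of
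order $8$.

\vspace{3mm}
\noindent
{\bf Example:} Let $G=\Z/8$ and $a=3$. Then $z_0$, $z_1$, $z_2$ have orders $2$, $4$, $8$. The
element $\xi$ has dimension $10$ and lifts $z_2$. In the same way as before, $\eta$ is an element
of order $8$ in $\Omega^{\Z/8}_{30}$. We do not claim that the dimensions in these examples are the
lowest possible.

\vspace{3mm}

\section{Appendix: The twisted homology of $BO(2a)$}

The following is well known (cf. \cite{cadek}). We include the short proof.

\begin{lemma}\label{lbock}
Let $a\geq 1$, and let $\delta$ be the determinant of the universal bundle over $BO(2a)$. The
torsion of $H_*(BO(2a);\Z^\delta)$ is killed by $2$, and $H_c(BO(2a);\mathbb{Q}^\delta)=0$ for
$c<2a$. The same holds for the product of $BO(2a)$ with finitely many spaces $BU(b)$.
\end{lemma}

\Proof
The Bockstein for the coefficients $\Z^\delta$ is $D=Sq^1+w_1$. For $1\leq i<a$, put
$u_i=Sq^1w_{2i}=w_{2i+1}+w_1w_{2i}$. Then, as a complex with differential $D$,
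$$H^*(BO(2a);\Z/2)=\Z/2[w_1,w_{2a}]\otimes\bigotimes_{1\leq i<a}\Z/2[w_{2i},u_i].$$
On the $i$-th factor of the big tensor product, the differential is $Sq^1$, and the homology is
$\Z/2[w_{2i}^2]$. On the first factor,
$$D(w_1^rw_{2a}^s)=(r+s+1)w_1^{r+1}w_{2a}^s,$$
and the homology is spanned by the odd powers of $w_{2a}$. The $E_2$-term of the Bockstein
spectral sequence is therefore
$$w_{2a}\cdot\Z/2[w_2^2,w_4^2,\dots,w_{2a}^2].$$
It is concentrated in even dimensions $\geq 2a$, so the spectral sequence collapses at $E_2$. This
gives both statements in cohomology, and hence in homology. The last statement follows from the
K\"unneth theorem, since $H_*(BU(b);\Z)$ is free.
\qed

\end{document}
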